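\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Hyperbolic knots with no irreducible real representations\\ on long intervals of surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kronheimer and Mrowka proved that every surgery of slope $|r|\le 2$ on a nontrivial knot in $S^3$ has an $SU(2)$-representation with noncyclic image. We show that the analogue for $PSL_2(\mathbb R)$ fails for hyperbolic knots, on arbitrarily long intervals of slopes. For every $N$, there are infinitely many hyperbolic knots of genus one such that, for every rational $r$ with $|r|\le N$, all $PSL_2(\mathbb R)$-representations of the $r$-surgery have cyclic image. These knots come from a link in $S^1\times S^2$ whose exterior splits along two thrice-punctured spheres. A sign condition prevents the real representations of the two pieces from degenerating at a reducible character, and Dehn filling then forces the trace of the longitude to be large. The proof does not exclude representations with very large longitudinal trace, so it does not produce a hyperbolic knot group with no irreducible real representation.
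\end{abstract}

\section{Introduction}

We construct hyperbolic knots whose nonabelian $SL_2(\mathbb R)$-representations are all far from the identity on the longitude, both absolutely and in comparison with the meridian. No such representation survives a Dehn filling of bounded slope.

\medskip

The group $SL_2(\mathbb C)$ has two real forms, $SU(2)$ and $SL_2(\mathbb R)$. For the first there is a general existence theorem: if $K\subset S^3$ is nontrivial and $|r|\le2$, then $\pi_1(S^3_r(K))$ has a representation into $SU(2)$ with noncyclic image \cite{km}. In particular, every nontrivial knot group has an irreducible $SU(2)$-representation. Reid asked whether the last statement holds for $SL_2(\mathbb R)$; see Section 1.1 of \cite{dr}.

\medskip

The real version of the surgery theorem is the one relevant to the $L$-space conjecture \cite{bgw}, since real representations of a filling are a principal source of left-orderings. It is known, on some interval with $0$ in its closure, under various hypotheses. Culler-Dunfield \cite{cd} and Herald-Zhang \cite{hz} start from simple roots of the Alexander polynomial on the unit circle, and Gao \cite{gao} from simple positive real roots. Dunfield-Rasmussen \cite{dr} obtain an interval containing $(-1,1)$ for two-bridge knots of nonzero signature. For the knot group itself, Liu \cite{liu} obtains irreducible real representations from any root of odd order on the unit circle.

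\medskip

The closest result in the opposite direction is due to Gao \cite{gaom137}. She showed that for $n\ll0$, the $(1,n)$-fillings of the census manifold \texttt{m137} are homology spheres with no nontrivial real representation. That manifold is the exterior of a knot in $S^1\times S^2$, and the fillings in question approach the longitude from one side. Individual closed manifolds were studied by computer in \cite{dunfield}. Here we treat knots in $S^3$, and all slopes in an interval of any prescribed length.

\medskip

Write $G(K)$ for the knot group and $(\mu,\ell)$ for a meridian and the preferred longitude. For a matrix $A$, let $\|A\|$ denote its spectral radius.

\begin{definition}
A knot $K$ is \emph{$N$-steep} if every nonabelian representation $\rho:G(K)\to SL_2(\mathbb R)$ sends $\mu$ and $\ell$ to hyperbolic matrices, with
\[
\log\|\rho(\ell)\|>N\max\{1,\log\|\rho(\mu)\|\}.
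\]
\end{definition}

\begin{theorem}\label{thm:main}
There is a sequence $K_1,K_2,\dots$ of knots in $S^3$, containing infinitely many knot types, with the following property. For every $N>0$, all but finitely many $K_n$ are hyperbolic, have genus one, and are $N$-steep.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $N>0$ there are infinitely many hyperbolic knots $K\subset S^3$ such that, for all rational $r$ with $|r|\le N$, every homomorphism $\pi_1(S^3_r(K))\to PSL_2(\mathbb R)$ has cyclic image.
\end{corollary}

Thus the real version of the Kronheimer-Mrowka surgery theorem is false for hyperbolic knots, even if one asks for a single slope in $[-N,N]$, or for an interval near $0$ depending on the knot. This falls short of a hyperbolic counterexample to Reid's question. Theorem \ref{thm:main} moves the nonabelian real characters out of any given compact subset of the character variety of the boundary torus, but does not show that there are none.

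\medskip

The knots arise from a link $K\cup C$ in $S^1\times S^2$, where $C$ is isotopic to a circle factor. If $\gamma$ is the meridian of $C$ and $\nu$ is a longitude, then the filling that imposes $\nu=\gamma^n$ returns $S^3$ for every $n$. The link exterior is the union of two pieces, glued along pairs of pants all of whose boundary curves are parallel to $\gamma$. (Pants of this kind also occur in \texttt{m137}; see \cite{ct}.) For large $n$, the relation $\nu=\gamma^n$ should force a representation to be close to an ideal point.

\medskip

Each piece removes one obstacle to this argument. The relation says little when $\gamma$ is elliptic or close to the identity. One piece, the double of a rational tangle, forces $|\tr\gamma|\ge\sqrt5$ unless $\gamma$ acts trivially. Next, we have to exclude degenerations in which the longitude of $K$ stays bounded. In the other piece, such a degeneration requires a cancellation between two terms, and over $\mathbb R$ these terms have the same sign.

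\subsection{Outline of the paper}

Section \ref{sec:background} collects facts about traces, semialgebraic functions and pared manifolds. Section \ref{sec:knots} constructs the knots and proves that they are hyperbolic. Section \ref{sec:proof} analyzes the real representations of the two pieces and proves Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:examples} gives applications and open questions.

\section{Background}\label{sec:background}

We use the convention $[A,B]=ABA^{-1}B^{-1}$. For the classical trace identities below, see \cite{goldman}.

\subsection{Traces and bounded characters}

For $A,B\in SL_2(\mathbb C)$,
\begin{equation}\label{eq:fricke}
\tr[A,B]-2=-\det(AB-BA)=(\tr A)^2+(\tr B)^2+(\tr AB)^2-\tr A\,\tr B\,\tr AB-4.
\end{equation}
This vanishes exactly when the pair $(A,B)$ is reducible over $\mathbb C$. Otherwise $I,A,B,AB$ is a basis of the matrix algebra, and the pair is determined up to conjugacy by $\tr A$, $\tr B$ and $\tr AB$.

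\begin{lemma}\label{lma:elliptic}
If $A,B\in SL_2(\mathbb R)$ and $|\tr A|\le2$, then $\tr[A,B]\ge2$.
\end{lemma}

\begin{proof}
If $A$ is the rotation matrix of angle $\phi$, then $\tr[A,B]-2=\sin^2\phi\,(\sum B_{ij}^2-2)\ge0$. If $\pm A$ is upper triangular and unipotent, then $\tr[A,B]-2=(A_{12}B_{21})^2$. Up to conjugacy these are the only cases.
\end{proof}

A sequence of representations $\rho_j:\Gamma\to SL_2(\mathbb C)$ has \emph{bounded character} if $\tr\rho_j(g)$ is bounded for each $g\in\Gamma$.

\begin{lemma}\label{lma:bounded}
\begin{enumerate}
\item If $\Gamma$ is generated by $g_1,\dots,g_p$, and the traces of all $\rho_j(g_i)$ and $\rho_j(g_ig_l)$ are bounded, then $\rho_j$ has bounded character.
\item If $\rho_j$ has bounded character and $(\rho_j(g),\rho_j(h))$ converges to an irreducible pair for some $g,h\in\Gamma$, then $\rho_j(f)$ is bounded for every $f\in\Gamma$.
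\item If $(A_j,B_j)$ converges to an irreducible pair and its conjugates by $Q_j\in SL_2(\mathbb C)$ are bounded, then $Q_j$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Every trace is a polynomial in the traces of products of at most three generators. The trace of a triple product satisfies a monic quadratic equation whose coefficients are polynomials in the traces of the shorter products. This gives (1). For (2), pair $\rho_j(f)$ with the basis $I,\rho_j(g),\rho_j(h),\rho_j(gh)$ using the trace form. In (3), conjugation by $Q_j$ is bounded on a convergent basis of the matrix algebra, so the products of pairs of entries of $Q_j$ are bounded.
\end{proof}

To pass from boundedness to a polynomial estimate, we use the fact that a semialgebraic function $[2,\infty)\to\mathbb R$ is eventually bounded by a power of its argument; see Section 2.6 of \cite{bcr}.

\subsection{Manifolds bounded by pairs of pants}

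A family of subgroups $P_i\le\Gamma$ is \emph{malnormal} if $P_i\cap gP_lg^{-1}\ne1$ implies $i=l$ and $g\in P_i$. We use the following case of Thurston's hyperbolization theorem for pared manifolds \cite{morgan}.

\begin{theorem}[Thurston]\label{thm:thurston}
Let $Z$ be a compact, orientable, irreducible 3-manifold. Let $P\subset\partial Z$ be a union of disjoint $\pi_1$-injective annuli and tori, whose complement in $\partial Z$ is a nonempty union of pairs of pants. Suppose that the fundamental groups of the components of $P$ form a malnormal family, that every noncyclic abelian subgroup of $\pi_1(Z)$ is conjugate into one of them, and that none of the pants carries all of $\pi_1(Z)$. Then $Z\setminus P$ has a complete finite-volume hyperbolic metric with totally geodesic boundary.
\end{theorem}

The boundary is totally geodesic because a thrice-punctured sphere carries no bending lamination. Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry. Hence a manifold obtained by gluing such pieces in pairs along all their pants is again complete hyperbolic of finite volume; compare \cite{adams}.

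\section{The knots}\label{sec:knots}

Suppose that a 3-ball contains two disjoint properly embedded arcs, and that $w$ is a simple closed curve on its boundary which separates the endpoints of one arc from those of the other. Attach a 2-handle along $w$, and take its cocore as a third arc. The result is a copy of $S^2\times[0,1]$ containing one arc with both ends on $S^2\times\{0\}$, one with both ends on $S^2\times\{1\}$, and a \emph{through arc} with meridian $w$. We call this a \emph{block}. The exterior of the three arcs in the block is homeomorphic to the exterior of the two original arcs in the ball. We need two blocks.

\subsection{The clasp block}

Let $\Sigma$ be a torus with one boundary component. Let $a,b$ be simple closed curves on $\Sigma$ meeting once, so that $F=\pi_1(\Sigma)=\langle a,b\rangle$ and $\partial\Sigma$ represents $\ell=[a,b]$. Attaching 2-handles to $\Sigma\times[0,1]$ along $a\times\{0\}$ and $b\times\{1\}$ gives a ball. The two cocores form a clasp, with exterior $\Sigma\times[0,1]$. The four-punctured boundary sphere has the geometric system of generators
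\[
p_1=a,\qquad p_2=ba^{-1}b^{-1},\qquad p_3=b,\qquad p_4=ab^{-1}a^{-1},
\]
where $p_1,p_2$ lie on $\Sigma\times\{0\}$ and $p_3,p_4$ lie on $\Sigma\times\{1\}$. A cyclic permutation and two half twists turn this system into $(p_2,\ p_3p_1p_3^{-1},\ p_3,\ p_1^{-1}p_4p_1)$. Therefore
\[
w_1=p_2\,p_3p_1p_3^{-1}
\]
is represented by a simple closed curve separating the endpoints of the two arcs. It defines our first block. Since $w_1=1$ in $F$, this curve bounds a disk disjoint from the clasp. Together with the core of the 2-handle, that disk gives a sphere in the block which meets the three arcs in a single point.

\medskip

Let $K$ be a copy of $\partial\Sigma\times\{\frac12\}$ pushed into the interior of $\Sigma\times\{\frac12\}$, and let $E_1$ be the exterior of $K$ and the three arcs. Then
\[
\Gamma_1=\pi_1(E_1)=F*_{\langle\ell\rangle}\langle\ell,\mu\rangle=\langle a,b,\mu\mid[\mu,\ell]=1\rangle,
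\]
where $\mu$ is a meridian of $K$. With a basepoint on $\partial\Sigma\times\{\frac12\}$, the surfaces $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ now carry $F$ and $\mu F\mu^{-1}$. Thus the genus two component of $\partial E_1$ carries the subgroup
\[
H=\langle a,\ b,\ \mu a\mu^{-1},\ \mu b\mu^{-1}\rangle,
\]
and in $\Gamma_1$ we have
\begin{equation}\label{eq:w1}
w_1=(ba^{-1}b^{-1})\,\mu\,b\,\mu^{-1}\,a\,\mu\,b^{-1}\mu^{-1}=b\,[a^{-1},[b^{-1},\mu]]\,b^{-1}.
\end{equation}

\subsection{The doubled block}

Start with two horizontal strands with meridians $g,h$. Add a full twist to the two right ends, and then a full twist to the two bottom ends. The exterior has free fundamental group $F'=\langle g,h\rangle$. Choose the signs of the twists so that the meridians at the upper left, lower left and upper right ends are
\[
x_1=g,\qquad x_2=chc^{-1},\qquad x_3=h^{-1}gh,\qquad\text{where } c=x_3^{-1}x_1=h^{-1}g^{-1}hg.
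\]
Up to mirror image, this is the rational tangle $2/5$. The elements $x_1,x_2,x_3$ generate the group of the punctured boundary sphere, and hence generate $F'$.

\medskip

Double the tangle across the disk containing its two left ends, as in the symmetric unions of Kinoshita-Terasaka \cite{kt}. The exterior $E_2$ of the doubled tangle has fundamental group
\[
\Gamma_2=F'*_{\langle x_1,x_2\rangle}\overline{F'},
\]
where a bar denotes the second copy. Doubling an arc which separates the two right ends gives a curve
\[
w_2=\bar x_3^{-1}x_3
\]
separating the endpoints of the two strands. It defines our second block.

\begin{lemma}\label{lma:pieces}
For $i=1,2$, let $P\subset\partial E_i$ consist of the three annuli around the arcs and, when $i=1$, the torus around $K$. Then $(E_i,P)$ satisfies the hypotheses of Theorem \ref{thm:thurston}.
\end{lemma}

\begin{proof}
Both manifolds lie in $S^3$. The boundary of $E_2$ is connected, and $K$ is not contained in a ball in $\Sigma\times[0,1]$, so both are irreducible. We have $H_1(E_1)=\mathbb Z^3$ and $H_1(E_2)=\mathbb Z^2$, while each pair of pants has cyclic image in homology. So no pair of pants carries the fundamental group.

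\medskip

The group $\Gamma_1$ is an extension of a centralizer of a free group. Its maximal abelian subgroups are therefore malnormal, and the noncyclic ones are conjugate to $\langle\ell,\mu\rangle$; see \cite{cg}. The elements $a,b,\mu$ form a basis of homology. By \eqref{eq:w1}, the element $w_1$ is cyclically reduced of length eight in the amalgam, so it is not conjugate into a factor. The homology classes of its syllables in $F$ form the cyclic sequence $(-a,b,a,-b)$. This sequence is a conjugacy invariant and has no proper period, so $w_1$ is not a proper power. Hence $\langle a\rangle$, $\langle b\rangle$, $\langle w_1\rangle$ and $\langle\ell,\mu\rangle$ are pairwise nonconjugate maximal abelian subgroups, and they form a malnormal family.

\medskip

For $\Gamma_2$, we first check that $\langle x_1,x_2\rangle$ is malnormal in $F'$. Its Stallings graph \cite{stallings} has vertices $0,\dots,4$ and edges
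\[
g:\quad 0\to0,\ \ 2\to1,\ \ 3\to4;\qquad\qquad h:\quad 1\to0,\ \ 2\to3,\ \ 4\to4.
\]
On unordered pairs of distinct vertices, the edges of the fiber product of this graph with itself form the three disjoint paths
\[
02-01,\qquad 12-03-04-14-23,\qquad 24-34.
\]
So the off-diagonal part of the fiber product is a forest, and the subgroup is malnormal. It follows that $\Gamma_2$ is a torsion-free word-hyperbolic group \cite{bf}. Its abelian subgroups are cyclic and its maximal cyclic subgroups are malnormal. The elements $x_1,x_2$ form a basis of homology. The graph shows that $\langle x_1,x_2\rangle\ne F'$, so $x_3\notin\langle x_1,x_2\rangle$. Thus $w_2$ is cyclically reduced of length two, and is neither a proper power nor conjugate into a factor. Hence $\langle x_1\rangle,\langle x_2\rangle,\langle w_2\rangle$ is a malnormal family.
\end{proof}

\subsection{Gluing and filling}

Glue the two blocks in a cycle to obtain $S^1\times S^2$. On each of the two spheres, match the three marked points so that the two through arcs do \emph{not} meet. A through arc then continues into the returning arc of the other block, next into the returning arc of its own block, and finally into the other through arc. The six arcs therefore form a single knot $C$.

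\medskip

The sphere found in the clasp block meets $C$ once. By the light bulb trick, $C$ is isotopic to a circle factor, so its exterior is a solid torus in which the meridian $\gamma$ of $C$ bounds a disk. Fix a longitude $\nu$ of $C$. Filling along $\nu\gamma^{-n}$ gives $S^3$, and we define $K_n$ to be the image of $K$. If $E=E_1\cup E_2$ denotes the exterior of $K\cup C$, then
\[
G(K_n)=\pi_1(E)/\langle\langle\nu\gamma^{-n}\rangle\rangle.
\]
The knot $K_n$ bounds a copy of $\Sigma$ in $E_1$, and $(\mu,\ell)$ is its meridian and preferred longitude.

\begin{prop}\label{prop:hyperbolic}
For all large $n$, the knot $K_n$ is hyperbolic of genus one. The sequence contains infinitely many knot types.
\end{prop}

\begin{proof}
By Lemma \ref{lma:pieces} and Theorem \ref{thm:thurston}, the interior of $E$ is hyperbolic. By the hyperbolic Dehn surgery theorem \cite{thurston}, $K_n$ is hyperbolic for large $n$. Its volume is less than that of $E$ and converges to it.
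\end{proof}

The group $\pi_1(E)$ is generated by $\Gamma_1$, $\Gamma_2$ and a stable letter $\theta$. Here $\Gamma_1$ and $\Gamma_2$ are amalgamated along one pair of pants, and $\theta$ conjugates the two copies of the other. Both pairs of pants, and the torus around $C$, lie in the union of $E_2$ with the genus two component of $\partial E_1$. Consequently,
\[
\nu\in\Gamma_0:=\langle H,\Gamma_2,\theta\rangle.
\]
Since $C$ generates $H_1(S^1\times S^2)$, the exponent sum of $\theta$ in $\nu$ is $\pm1$.

\begin{lemma}\label{lma:trivial}
The quotient $G(K_n)/\langle\langle\gamma\rangle\rangle$ is cyclic.
\end{lemma}

\begin{proof}
The groups $H$ and $\Gamma_2$ are generated by meridians of $C$, so they die in the quotient. The relation $\nu=\gamma^n$ then kills $\theta$, and only $\mu$ remains.
\end{proof}

\section{Real representations and their degenerations}\label{sec:proof}

In this section $\rho:\pi_1(E)\to SL_2(\mathbb R)$ is a representation with $\rho(\gamma)\ne I$; we call such a representation \emph{admissible}. We use the same letter for a group element and its image. Put
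\[
s=\tr\gamma,\qquad k=s^2-4,\qquad m=\tr\mu,\qquad X=\tr\ell-2.
\]
The elements $a,b,w_1,g,h,\bar g,\bar h,w_2$ are meridians of $C$. Each is conjugate to $\gamma^{\pm1}$, so each has trace $s$ and is different from $I$. Theorem \ref{thm:main} will follow from the next statement, which does not involve $n$.

\begin{theorem}\label{thm:estimates}
There is a constant $D\ge1$ such that every admissible representation satisfies the following.
\begin{enumerate}
\item $|s|\ge\sqrt5$ and $X\ge-k^2/4$.
\item If $X\ge2k+4$, then $4<m^2\le s+2$.
\item $|\tr\nu|\le\max\{|s|,|X|\}^D$.
\end{enumerate}
\end{theorem}

We begin with the doubled block. Let $p=\tr(gh)-2$ and $\bar p=\tr(\bar g\bar h)-2$, and define
\[
\Psi_k(u)=u\bigl(u^2+(1-k)u+1-k\bigr)^2.
\]
Note that $\Psi_k(0)=0$ and $\Psi_k(k)=k$.

\begin{lemma}\label{lma:quintic}
We have $\tr(x_1x_2)-2=\Psi_k(p)=\Psi_k(\bar p)$. If this number is neither $0$ nor $k$, then $p\ne\bar p$.
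\end{lemma}

\begin{proof}
By \eqref{eq:fricke}, $\kappa=\tr c$ equals $2+p(p-k)$. From the definition of $c$ we have $\tr(hc)=\tr(gc^{-1})=s$ and $\tr(hgc^{-1})=p+2$. Since $c+c^{-1}=\kappa I$, it follows that $\tr(gc)=(\kappa-1)s$ and $\tr(hgc)=(\kappa-1)(p+2)$. Hence
\begin{align*}
\tr(gchc^{-1})&=\kappa\tr(hgc)-\tr(gc)\tr(hc)+\tr(gh^{-1})\\
&=\kappa(\kappa-1)(p+2)-(\kappa-2)s^2-(p+2)\\
&=2+p\bigl((p-k)(p+1)+1\bigr)^2=2+\Psi_k(p).
\end{align*}
The same calculation applies to the second copy, which has the same $x_1$ and $x_2$.

\medskip

By \eqref{eq:fricke}, $\tr[x_1,x_2]-2=\Psi_k(p)(\Psi_k(p)-k)$. Suppose that this is nonzero and that $p=\bar p$. Then the restrictions of $\rho$ to the two copies of $F'$ are irreducible and have the same character, so they are conjugate. The conjugating matrix commutes with the irreducible pair $(x_1,x_2)$, and is therefore scalar. This gives $x_3=\bar x_3$, contradicting $w_2\ne I$.
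\end{proof}

\begin{lemma}\label{lma:threshold}
Every admissible representation has $|s|\ge\sqrt5$.
\end{lemma}

\begin{proof}
If $|s|\le2$, then \eqref{eq:w1} and Lemma \ref{lma:elliptic} give $s=\tr w_1\ge2$. So it suffices to exclude $s=2$ and $2<|s|<\sqrt5$. In these cases $0\le k<1$, and
\[
\Psi_k'(u)=\bigl(u^2+(1-k)u+1-k\bigr)\bigl(5u^2+3(1-k)u+1-k\bigr).
\]
The two discriminants are $-(1-k)(3+k)$ and $-(1-k)(11+9k)$, so $\Psi_k$ is strictly increasing on $\mathbb R$. By Lemma \ref{lma:quintic}, $p=\bar p\in\{0,k\}$. Thus $\rho$ is reducible on both copies of $F'$.

\medskip

If $s=2$, then $g$ and $h$ are unipotent with a common eigenline, so they commute and $x_3=x_1$. Likewise $\bar x_3=x_1$, contradicting $w_2\ne I$.

\medskip

Suppose that $2<|s|<\sqrt5$. If the two copies of $F'$ had a common invariant line, the null-homologous element $w_2\in\Gamma_2$ would have trace $2$. So they preserve different eigenlines of the hyperbolic matrix $x_1$, neither copy preserves both, and $x_2$ preserves both. Choose a coordinate on $\mathbb RP^1$ in which $F'$ fixes $\infty$ and
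\[
g(u)=\tau u,\qquad h(u)=\tau^{\epsilon}u+1,\qquad\text{with }\ \epsilon=\pm1,\quad\tau+\tau^{-1}-2=k.
\]
Then $c$ is the translation by $(\tau^{-1}-1)\tau^{-\epsilon}$, and
\[
x_2(0)=1+(\tau^{-1}-1)(\tau^{-\epsilon}-1).
\]
This equals $1+(\tau^{-1}-1)^2$ or $1-k$. Both are positive, whereas $x_2$ must fix $0$.
\end{proof}

We now turn to the clasp block. Put $z=\tr(ab)$ and $d=2z-s^2$. Equation \eqref{eq:fricke} gives
\begin{equation}\label{eq:d}
d^2=k^2+4X,\qquad\text{and hence}\qquad d^2(X+4)-s^4X=4(X-k)^2.
\end{equation}
Since $\ell^{-1}a=bab^{-1}$ and $\ell b=aba^{-1}$, we also have
\begin{equation}\label{eq:conj}
\tr(\ell^{-1}a)=\tr(\ell b)=s.
\end{equation}
In particular $\ell\ne-I$, because $s\ne0$. If $\ell\ne I$, then $\mu$ commutes with a nonscalar matrix, so $\mu=\alpha I+\beta\ell$ for real numbers $\alpha,\beta$. Set $\xi=\beta^2X$. From $\det\mu=1$ and \eqref{eq:conj},
\begin{equation}\label{eq:m}
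m^2=4+\xi(X+4),\qquad\tr(\mu a)=\tfrac s2(m+\beta X),\qquad\tr(\mu b)=\tfrac s2(m-\beta X).
\end{equation}
Imposing $w_1=1$ on $\Gamma_1$ gives the group of the Borromean rings. The equation $U=0$ below is a form of the tangent rule for that link; compare \cite{mednykh}.

\begin{lemma}\label{lma:identity}
Suppose that $\ell\ne I$, and put $U=dm-s^2\beta X$. Then
\begin{equation}\label{eq:key}
4(s-2)=\xi\,U^2.
\end{equation}
\end{lemma}

\begin{proof}
We show that $4(\tr w_1-2)=\xi U^2$ for all $a,b\in SL_2(\mathbb C)$ of equal trace $s$ and all $\mu=\alpha I+\beta\ell$ of determinant one. By continuity we may assume $\tr\ell\ne\pm2$. Conjugate so that $\ell=\mathrm{diag}(L,L^{-1})$ and $\mu=\mathrm{diag}(M,M^{-1})$. By \eqref{eq:conj},
\[
a=\begin{pmatrix}L\sigma&a_2\\a_3&\sigma\end{pmatrix},\qquad b=\begin{pmatrix}\sigma&b_2\\b_3&L\sigma\end{pmatrix},\qquad\sigma=\frac s{1+L}.
\]
Put $e=L\sigma^2$, $f=e-1=a_2a_3=b_2b_3$, $P=a_2b_3$ and $Q=a_3b_2$. The upper left entry of $ab=\ell ba$ reads $e+P=L(e+Q)$, and $z=2e+P+Q$. Thus
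\[
P=\frac{Lz}{L+1}-e,\qquad Q=\frac z{L+1}-e.
\]
With $\zeta=M^2$ we have
\[
[b^{-1},\mu]=I+(\zeta-1)S,\qquad S=\begin{pmatrix}f/\zeta&L\sigma b_2\\-\sigma b_3/\zeta&-f\end{pmatrix}.
\]
Using $fa_2=Pb_2$, $fa_3=Qb_3$ and $(L-1)e=P-LQ$, we find
\[
aS-Sa=\Bigl(LQ+\frac P\zeta\Bigr)\begin{pmatrix}-\sigma&-b_2\\b_3/L&\sigma\end{pmatrix}.
\]
The last matrix has determinant $-1/L$. By \eqref{eq:fricke} and \eqref{eq:w1},
\[
\tr w_1-2=L^{-1}(M-M^{-1})^2(LQM+PM^{-1})^2.
\]
Finally, $M^{\pm1}=\alpha+\beta L^{\pm1}$. Hence $M-M^{-1}=\beta(L-L^{-1})$ and
\[
LQM+PM^{-1}=\frac L{L+1}\Bigl(zm-s^2\,\frac{m+\beta X}2\Bigr)=\frac{LU}{2(L+1)}.
\]
Since $X=(L-1)^2/L$, substitution gives the identity.
\end{proof}

The next lemma contains the sign argument described in the introduction.

\begin{lemma}\label{lma:proper}
Along any sequence of admissible representations on which $s$ and $X$ are bounded, $\tr\nu$ is bounded.
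\end{lemma}

\begin{proof}
It suffices to show that every such sequence has a subsequence on which $\tr\nu$ is bounded. We may therefore assume that $s$ and $X$ converge. By Lemma \ref{lma:threshold}, $k\ge1$ throughout. By \eqref{eq:d}, $d$ and $z$ are bounded.

\medskip

We first show that the character of $\Gamma_2$ is bounded. For $k$ in a bounded set, the monic quintic $\Psi_k$ takes each value of sufficiently large modulus at exactly one real point. So $p$ and $\bar p$ are bounded, by Lemma \ref{lma:quintic}, and both copies of $F'$ have bounded character. The group $\Gamma_2$ is generated by $x_1,x_2,x_3,\bar x_3$. The only pair of these not contained in one copy of $F'$ is $x_3,\bar x_3$, and $\tr(x_3\bar x_3)=s^2-\tr w_2=s^2-s$. Lemma \ref{lma:bounded}(1) now applies.

\medskip

Next we show that the character of $H$ is bounded. If $\ell=I$, then $a$ and $b$ are commuting hyperbolic matrices with the same trace, so $b=a^{\pm1}$. The image of $H$ is generated by $a$ and $a'=\mu a\mu^{-1}$, and \eqref{eq:w1} gives $\tr[a,a']=s$. By \eqref{eq:fricke}, this bounds $\tr(aa')$.

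\medskip

So assume that $\ell\ne I$ along the sequence. Since $(\beta X)^2=\xi X$, equation \eqref{eq:m} shows that the character of all of $\Gamma_1$ is bounded if $\xi$ is. Suppose instead that $|\xi|\to\infty$. By \eqref{eq:d} and \eqref{eq:m},
\begin{equation}\label{eq:sign}
U(U+2s^2\beta X)=d^2m^2-s^4\xi X=4d^2+4\xi(X-k)^2.
\end{equation}
By \eqref{eq:key}, $U\to0$ and $|U\beta X|=2\sqrt{|(s-2)X|}$. So the left side of \eqref{eq:sign} is bounded, which forces $X-k\to0$. In particular $X$ is eventually positive. Since $\beta$ is real, $\xi$ is then positive, and \eqref{eq:key} gives $s>2$. The two terms on the right of \eqref{eq:sign} now have the same sign, so
\[
4d^2\le U^2+4s^2\sqrt{(s-2)X}.
\]
In the limit $X=k$ and $d^2=k^2+4k=ks^2$. The inequality becomes $k\le s-2$, that is, $s^2-4\le s-2$. This is false for $s\ge\sqrt5$. Hence $\xi$ is bounded.

\medskip

It remains to glue. Each of the two pairs of pants has generators $A,B$ with $\tr A=\tr B=\tr AB=s$, and so
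\[
\tr[A,B]-2=-(s-2)^2(s+1).
\]
Their limiting characters are therefore irreducible. After conjugating in $SL_2(\mathbb C)$, we may assume that the representations converge on the pants group shared by $H$ and $\Gamma_2$. By Lemma \ref{lma:bounded}(2), a subsequence converges on $H$ and on $\Gamma_2$. By Lemma \ref{lma:bounded}(3), applied to the other pair of pants, $\theta$ is bounded. Since $\nu\in\Gamma_0$, it is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimates}]
Part (1) follows from Lemma \ref{lma:threshold} and \eqref{eq:d}.

\medskip

For (2), suppose that $X\ge2k+4$. Then $\xi\ge0$, and $\xi\ne0$ by \eqref{eq:key}. By \eqref{eq:m}, we can write $|m|=2\cosh v$ and $\sqrt{\xi(X+4)}=2\sinh v$ with $v>0$. For real numbers $y\ge y'\ge0$ we have $y\cosh v-y'\sinh v\ge\sqrt{y^2-y'^2}$. Together with \eqref{eq:d}, this gives
\[
|U|\ge2|d|\cosh v-2s^2\sqrt{\frac X{X+4}}\,\sinh v\ge\frac{4(X-k)}{\sqrt{X+4}}.
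\]
By \eqref{eq:key},
\[
s-2\ge4(m^2-4)\Bigl(\frac{X-k}{X+4}\Bigr)^2\ge m^2-4>0.
\]

For (3), given $R\ge2$, let $\Lambda(R)$ be the supremum of $0$ and the values of $|\tr\nu|$ on admissible representations with $|s|,|X|\le R$. It is finite by Lemma \ref{lma:proper}. The function $\Lambda$ is nondecreasing, and it is semialgebraic by the Tarski-Seidenberg theorem. Hence there is $D\ge1$ with $\Lambda(R)\le R^D$ for all $R\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:hyperbolic}, only steepness remains. Let $n\ge8D$, and let $\rho:G(K_n)\to SL_2(\mathbb R)$ be nonabelian. By Lemma \ref{lma:trivial}, its pullback to $\pi_1(E)$ is admissible. Since $|s|\ge\sqrt5$, we have $\|\gamma\|\ge|s|^{1/2}$. The relation $\nu=\gamma^n$ and Theorem \ref{thm:estimates}(3) give
\[
|s|^{n/2}\le|\tr\nu|\le\max\{|s|,|X|\}^D.
\]
It follows that $|X|\ge|s|^{n/2D}\ge s^4$. Since $X\ge-k^2/4>-s^4$, we conclude that
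\[
X\ge|s|^{n/2D}\ge s^4\ge2k+4.
\]
Thus $\ell$ is hyperbolic, with $\|\ell\|>X$. By Theorem \ref{thm:estimates}(2), $\mu$ is hyperbolic and $\|\mu\|^2\le m^2\le s+2\le s^2$. As $\log|s|>\frac12$, we obtain
\[
\log\|\ell\|>\frac n{2D}\log|s|\ge\frac n{4D}\max\{1,\log\|\mu\|\}.
\]
So $K_n$ is $N$-steep as soon as $n\ge\max\{8D,4DN\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $K$ be $N$-steep, and write $r=i/j$ in lowest terms, with $|r|\le N$. A homomorphism $\pi_1(S^3_r(K))\to PSL_2(\mathbb R)$ pulls back to $G(K)$. Since $H^2(G(K);\mathbb Z/2)=0$, it lifts to a representation $\rho$ into $SL_2(\mathbb R)$, and $\rho(\mu^i\ell^j)=\pm I$. Hence $\log\|\rho(\ell)\|=|r|\log\|\rho(\mu)\|$. By steepness $\rho$ is abelian, so it factors through $H_1(G(K))=\mathbb Z$.
\end{proof}

\section{Examples and further questions}\label{sec:examples}

\subsection{Homology spheres and trace fields}

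Fix a hyperbolic $N$-steep knot $K$, with $N\ge1$.

\begin{example}
For every integer $q\ne0$, the homology sphere $S^3_{1/q}(K)$ has no nontrivial representation into $PSL_2(\mathbb R)$. It does have an irreducible $SU(2)$-representation \cite{km}. For $|q|$ large it is hyperbolic and carries a taut foliation \cite{lr}, so its fundamental group is left-orderable \cite{caldun}. Thus the phenomenon found in \cite{gaom137} can occur for both signs of $q$, on a knot in $S^3$.
\end{example}

\begin{example}
If $0<|r|\le N$, then every homomorphism $\pi_1(S^3_r(K))\to\widetilde{PSL}_2(\mathbb R)$ is trivial. Indeed, its image is a central extension of a cyclic group, hence abelian. It is also torsion-free, while $H_1(S^3_r(K))$ is finite. So real representations cannot establish the left-orderability of any of these fillings.
\end{example}

\begin{example}
The trace field of $K$ has no real place. Such a place would turn the holonomy into a nonabelian $SL_2(\mathbb R)$-representation with parabolic meridian.
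\end{example}

\subsection{Further problems}

Our estimates do not dispose of the representations with $X$ very large. If $X\to\infty$ with $s$ fixed, then \eqref{eq:key} tends to the equation $s-2=m^2(m^2-4)$, which has real solutions for every $s>2$. So the following question is not answered here.

\begin{question}
Does the group of every hyperbolic knot in $S^3$ have an irreducible representation into $SL_2(\mathbb R)$?
\end{question}

We have not computed the constant $D$, and so we do not identify the first $n$ for which $K_n$ is $N$-steep. It would also be interesting to know whether steepness is compatible with fibering.

\begin{question}
Are there $N$-steep fibered hyperbolic knots for every $N$?
\end{question}

\end{document}
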